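\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spin}{\mathrm{spin}}

\title{On diffeomorphisms over surfaces knotted in the 4-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirose proved that the Rokhlin quadratic form is the only obstruction to extending a diffeomorphism of an unknotted surface over $S^4$. We show that a surface with one trivial torus summand has this property exactly when its peripheral subgroup is generated by a meridian. For an arbitrary surface in $S^4$, we show that one further obstruction, a spin bordism class over the knot group, decides whether a diffeomorphism extends after trivial handles are added. As an application, a group of mapping classes supported on a subsurface of genus $g$ with one boundary component is the group of extendable classes of a surface of large genus in $S^4$ if and only if it is recursively enumerable and preserves a quadratic form.
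\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be the closed oriented surface of genus $g$, let $\Sigma_{g,1}$ be the complement of an open disk in it, and let $\M_g$, $\M_{g,1}$ be their mapping class groups. Manifolds are smooth and oriented, and homeomorphisms preserve orientations. Unless we say otherwise, a surface $K$ in a 4-manifold $X$ is closed and connected. We put
\[
\E(X,K)=\{\phi\in\pi_0\mathrm{Diff}^+(K)\mid \phi\text{ extends to a diffeomorphism of }X\},
\]
and define $\E^{\rm top}(X,K)$ in the same way with homeomorphisms of $X$. The \emph{knot group} of $K$ is $\pi_1(X-K)$. The \emph{peripheral subgroup} is the image in it of the fundamental group of the boundary of a tubular neighborhood.

If $X$ is closed and simply connected and $K$ is characteristic, then $K$ carries the \emph{Rokhlin quadratic form} $q_K\colon H_1(K;\Z_2)\to\Z_2$. Its stabilizer $\SP(K)$ contains $\E^{\rm top}(X,K)$; see \cite[\S2]{LL}. A surface in $S^4$ is \emph{trivial} if it bounds a handlebody. We write $T$ for the trivial torus. Our starting point is the following theorem, whose genus one case is due to Montesinos \cite{Mo}.

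\begin{thm}[Hirose \cite{H02}]\label{hirose}
If $K\subset S^4$ is trivial, then $\E(S^4,K)=\SP(K)$.
\end{thm}

We first show that a single trivial handle is enough for this conclusion.

\begin{thm}\label{one}
Let $K$ be a surface of genus $g-1\ge0$ in a closed simply connected 4-manifold $X$.
\begin{enumerate}
\item For $X=S^4$, we have $\E(S^4,K\#T)=\SP(K\#T)$ if and only if the peripheral subgroup of $K$ is generated by a meridian.
\item The ``if'' part of \textup{(1)} holds for every characteristic $K$ in every $X$.
\item If $K$ is not characteristic and has cyclic knot group, then $\E(X,K\#T)=\M_g$.
\end{enumerate}
\end{thm}

Next we remove every hypothesis on $K\subset S^4$. Identify a tubular neighborhood with $K\times D^2$ by the Seifert framing, for which $K\times\{1\}$ is trivial in the first homology of the exterior $X_K$. Fix $p\in K$. Let $G_K=\pi_1(X_K,(p,1))$, let $\mu_K\in G_K$ be the meridian, and let $\rho_K\colon\pi_1(K,p)\to G_K$ be induced by $K\times\{1\}$. The framing gives $K$ a spin structure, and its quadratic form is $q_K$.

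Let $h\colon(K,p)\to(K',p')$ be a diffeomorphism between surfaces in $S^4$. An isomorphism $\alpha\colon G_K\to G_{K'}$ is \emph{compatible with $h$} if $\alpha(\mu_K)=\mu_{K'}$ and $\alpha\rho_K=\rho_{K'}h_*$. If moreover $h$ preserves the Rokhlin forms, then
\[
Z_h=X_K\cup_{h\times\id}-X_{K'}
\]
is a closed spin 4-manifold of signature $0$. The maps $\alpha$ and $\id$ combine to a homomorphism $\pi_1(Z_h)\to G_{K'}$. We obtain a reduced bordism class
\[
\theta(h,\alpha)\in\widetilde\Omega_4^{\spin}(BG_{K'}).
\]
Attaching $n$ trivial tori in corresponding small disks near $p$ and $p'$ gives a diffeomorphism $h\#\id\colon K\#nT\to K'\#nT$.

\begin{thm}\label{stable}
The map $h\#\id$ extends to a diffeomorphism of $S^4$ for some $n$ if and only if $h$ preserves the Rokhlin forms and $\theta(h,\alpha)=0$ for some $\alpha$ compatible with $h$. The extension can be chosen to induce $\alpha$, up to conjugation by a peripheral element.
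\end{thm}

\begin{cor}\label{top}
If $h$ extends to a homeomorphism of $S^4$, then $h\#\id$ extends to a diffeomorphism of $S^4$ for some $n$.
\end{cor}

Finally we turn to the question of which groups occur as $\E(S^4,K)$; see \cite[Problem 4.39]{K3}. For $N>g$ we regard $\M_{g,1}$ as a subgroup of $\M_N$. A subgroup is \emph{recursively enumerable} if the set of words in a finite generating set of $\M_{g,1}$ that represent its elements is recursively enumerable. Every finitely generated subgroup has this property.

\begin{thm}\label{real}
For each $g\ge1$ there is $N_0(g)$ such that, for every $N\ge N_0(g)$ and every subgroup $H$ of $\M_{g,1}$, the following are equivalent.
\begin{enumerate}
\item There is a surface $K\cong\Sigma_N$ in $S^4$ with $\E(S^4,K)=H$.
\item $H$ is recursively enumerable and preserves a quadratic form on $H_1(\Sigma_{g,1};\Z_2)$.
\end{enumerate}
In this case $K$ can be chosen so that also $\E^{\rm top}(S^4,K)=H$.
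\end{thm}

\begin{cor}\label{undec}
In every sufficiently large genus there is a surface $K\subset S^4$ for which no algorithm decides whether a given mapping class extends. There is also one for which $\E(S^4,K)$ is not finitely generated.
\end{cor}

For knotted surfaces in $S^4$, the group $\E$ was previously computed for certain tori \cite{Iw,H93} and for one rim surgery on a trivial surface \cite{N1}. Niu \cite{N2} realized the trivial group in every genus at least $3$. Special cases of Theorem \ref{one}, for plane curves, are in \cite{H05,Le}. Related results in the topological category are in \cite{CP,Py,LL}. For general $X$ the summand $T$ cannot be omitted from Theorem \ref{one}, by Baykur and Sunukjian \cite{BS26}.

The class $\theta$ is the obstruction that Kreck's theory \cite{Kr} provides when the ambient manifold is stabilized by $S^2\times S^2$; compare \cite{GOP}. Theorem \ref{stable} keeps the ambient manifold fixed and, unlike \cite{HK,BS16}, uses only trivial handles. The analogue of Corollary \ref{top} fails in some other 4-manifolds \cite{GK}.

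We do not bound $n$ or $N_0(g)$. We also leave open whether every recursively enumerable subgroup of $\M_N$ that preserves a form of Arf invariant $0$ occurs in genus $N$, with no condition on its support.

\section{Extensions produced by one trivial handle}

In this section we prove Theorem \ref{one}. Of Theorem \ref{hirose} we use only the case of genus one. The Dehn twist about a curve $c$ is written $t_c$.

\subsection{1-handles}

A \emph{1-handle} on $K\subset X$ is an embedding $\eta\colon[-1,1]\times D^2\to X$ that meets $K$ exactly in its \emph{feet} $\eta(\{\pm1\}\times D^2)$ and is normal to $K$ there. We require that the surface $K+\eta$ obtained by surgery inherit an orientation. The \emph{core} is $\eta([-1,1]\times0)$ and the \emph{belt circle} is $\eta(0\times S^1)$. Put $\eta^\tau(s,z)=\eta(s,e^{\pi i(s+1)}z)$.

Two handles are \emph{equivalent} if an ambient isotopy fixing $K$ pointwise carries one to the other. Homotopies of cores fix the end points and keep the interior off $K$, but may turn the ends around $K$. Homotopic arcs in a 4-manifold are isotopic, and the 2-frames in $\mathbb R^3$ form $SO(3)$. This gives the first part of the following standard lemma. The second part is van Kampen's theorem.

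\begin{lem}[\cite{HK,Bo}]\label{handle}
\textup{(1)} If $\eta$ and $\eta'$ agree on the feet and have homotopic cores, then $\eta'$ is equivalent to $\eta$ or to $\eta^\tau$. Also, $\eta^{\tau\tau}$ is equivalent to $\eta$.

\textup{(2)} If both feet are near the base point and the core represents $u$, then the group of $K+\eta$ is the group of $K$ with the added relation $[\mu,u]=1$, where $\mu$ is the meridian.
\end{lem}

A handle is \emph{trivial} if its core is homotopic to a push-off of an arc in $K$. Then $K+\eta=K\#T$, and the knot group is unchanged.

\subsection{Good curves}

Fix a surface $F\subset X$ and write $\E=\E(X,F)$. Call a curve $a\subset F$ \emph{good} if $F=K+\eta$, where $\eta$ is a trivial handle with belt circle $a$ and the peripheral subgroup of $K$ is generated by a meridian. The group $\E$ permutes the good curves.

\begin{lem}\label{slide}
Let $a$ be good, and let $b,b'$ be simple closed curves that each meet $a$ once.
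\begin{enumerate}
\item $t_a^2\in\E$.
\item Some element of $\E$ fixes $a$ and sends $b$ to $b'$ or to $t_a(b')$.
\item One of the curves $b$, $t_a(b)$ is good, and the twist about the other lies in $\E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from the equivalence of $\eta$ and $\eta^{\tau\tau}$.

(2) We may assume that $b$ and $b'$ agree on the tube and continue as arcs $\beta,\beta'$ in $K$. The union of the feet with either arc has a disk neighborhood. So there is a diffeomorphism $\psi$ of $K$, isotopic to the identity, that fixes the feet pointwise and sends $\beta$ to $\beta'$. Extend it to a diffeomorphism $\Psi$ of $X$.

The handle $\Psi\eta$ is again trivial. Its core therefore differs from that of $\eta$ by a peripheral element. This is a power of the meridian, so the two cores are homotopic. By Lemma \ref{handle} we may assume that $\Psi\eta=\eta$ or $\eta^\tau$. Then $\Psi$ preserves $F$ and $a$, and sends $b$ to $t_a^k(b')$ for some $k$. Now use (1).

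(3) Write $F=K\#T$, with $a$ and $b_0$ the standard curves on $T$. By the symmetry of $T$, the curve $b_0$ is good. The twist about $t_a(b_0)$ preserves $q_T$, so it extends over $(S^4,T)$ by \cite{Mo}. The extension can be made the identity near a point of $T$, so this twist lies in $\E$. Apply (2) to the pair $b_0,b$, and use (1).
\end{proof}

\begin{lem}\label{dich}
If $F$ has a good curve, then for every nonseparating curve $c$, either $c$ is good or $t_c\in\E$. In particular $t_c^2\in\E$.
\end{lem}

\begin{proof}
If $c$ meets a good curve once, this is Lemma \ref{slide}(3). Suppose that $c$ is disjoint from a good curve $a$. Choose $b$ meeting each of $a$ and $c$ once. Then $b$ or $t_a(b)$ is a good curve meeting $c$ once. So the assertion holds whenever $c$ meets a good curve at most once.

Let $c_1,\dots,c_k$ be Lickorish's curves, chosen with $c_1$ good. They are nonseparating, any two meet at most once, and their twists generate the mapping class group. We claim that, for every mapping class $f$, some $f(c_j)$ is good.

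We use induction on the word length of $f$. Suppose that $f(c_j)$ is good, and let $f'=ft_{c_i}^{\pm1}=t_{f(c_i)}^{\pm1}f$. By the first paragraph there are two cases. If $f(c_i)$ is good, then so is $f'(c_i)=f(c_i)$. If $t_{f(c_i)}\in\E$, then $f'(c_j)$ is good. This proves the claim.

Every nonseparating curve has the form $f(c_1)$, so it meets a good curve at most once.
\end{proof}

\subsection{Proof of Theorem \ref{one}}

Put $F=K\#T$, with standard curves $a,b$ on $T$.

Suppose that $K$ is characteristic and that its peripheral subgroup is generated by a meridian. Then $a$ is good. The form $q=q_F$ vanishes on belt circles. By Lemma \ref{dich}, $\E$ contains $t_c^2$ for all nonseparating $c$, and contains $t_c$ whenever $q(c)=1$.

The squares generate the kernel of $\M_g\to\mathrm{Sp}(2g,\Z_2)$ \cite{Hu}. (For $g=1,2$ one can see this directly: killing them turns the braid presentation of $\M_g$ into that of $S_3$ or $S_6$.) The transvections about vectors with $q=1$ generate the orthogonal group $O(q)$, unless $g=2$ and $q$ has Arf invariant $0$ \cite{Di}.

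In that exceptional case, the six vectors with $q=1$ are the nonzero vectors of two orthogonal planes. The transvections generate the subgroup of index $2$ that preserves each plane. Take $0\ne x\in H_1(K;\Z_2)$ with $q(x)=0$. By Lemma \ref{slide}(2), some element of $\E$ fixes $a$ and sends the class $b$ to $b+x$; the alternative $a+b+x$ is excluded because $q$ is preserved. This element sends $a+b$ to the distinct orthogonal vector $a+b+x$, so it exchanges the planes. Hence $\E=\SP(F)$ in all cases, which proves (2).

Conversely, let $X=S^4$ and $\E=\SP(F)$. The kernel of $\rho_F$ is invariant under $\E$ and contains $a$. Since $q$ has Arf invariant $0$, the orbit of $a$ contains all curves of a geometric symplectic basis. These normally generate $\pi_1(F)$. So $\rho_F$ is trivial, and hence so is $\rho_K$. This completes (1).

For (3), by Lemma \ref{dich} it suffices to show that $t_a\in\E$ for every good curve $a$. Write $F=K'+\eta$ with belt circle $a$. Then $K'$ is not characteristic and has cyclic group. Choose $x\in H_2(X)$ with $x\cdot x+x\cdot K'$ odd, and put $d=x\cdot K'$.

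Let $m$ be a meridian at one end of the core. The pair $(X-K',m)$ is 1-connected. By the relative Hurewicz theorem, $x$ is represented by a disk in $X-K'$ with boundary $m^d$, capped with $d$ meridian disks. This disk gives a homotopy from the core to itself that turns one end $d$ times around $K'$ and sweeps out $x$.

Make this homotopy an isotopy and carry $\eta$ along. We arrive at $\eta$ twisted $k$ times, for some $k$. The moving handle lifts the swept square to the frame bundle of $X$. Over the core, the boundary of this lift represents $k+d\in\pi_1SO(4)$. Therefore $k+d\equiv\langle w_2(X),x\rangle\equiv x\cdot x \pmod 2$, and $k$ is odd. So $\eta^\tau$ is equivalent to $\eta$, and $t_a\in\E$. \qed

\section{A bordism criterion for arbitrary surfaces}

In this section we prove Theorem \ref{stable} and Corollary \ref{top}. Every extension of $h$ can be isotoped to equal $h\times\id$ on the tubular neighborhoods; for homeomorphisms this uses \cite[\S9.3]{FQ}. It then induces an isomorphism compatible with $h$.

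We begin with necessity. Let $\Phi$ extend $h\#\id$ and induce $\alpha$. Then $h$ preserves the Rokhlin forms. Let $a_i,b_i$ be the standard curves on $nT$. In $S^4\times[0,\frac12]$ take the trace of attaching $n$ trivial handles to $K$ with belt circles $a_i$. In $S^4\times[\frac12,1]$ take the reversed trace of attaching $n$ trivial handles to $K'$ with belt circles $b_i$. Glue the two halves by $\Phi$.

The traces form a copy of $K\times I$ that identifies its ends by $h$. Its exterior is a spin 5-manifold with boundary $Z_h$ and fundamental group $G_{K'}$. Hence $\theta(h,\alpha)=0$.

From now on we assume that $h$ preserves the Rokhlin forms and that $\theta(h,\alpha)=0$. We identify $G_K$ with $G=G_{K'}$ by $\alpha$.

\subsection{A concordance with constant group}

\begin{lem}\label{conc}
After changing $K$ and $K'$ by diffeomorphisms of $S^4$, there is an embedding of $Y=K\times I$ in $S^4\times I$ with the following properties. It is the inclusion on $K\times0$ and is $h$ on $K\times1$. Its exterior $W$ has $\pi_1(W)=G$, and both ends induce the identity of $G$.
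\end{lem}

\begin{proof}
Let $W\to BG$ be a connected spin null-bordism of $Z_h$. After surgery on circles we may assume that $\pi_1(W)=G$. Write
\[
\partial W=X_K\cup(Y\times S^1)\cup-X_{K'}.
\]
Glue in $Y\times D^2$, and cap the two resulting copies of $S^4$ with balls. We get a closed spin 5-manifold $M$. It is simply connected, because the meridian normally generates $G$.

We claim that $\pi_2(W)\to H_2(M)$ is onto. The map $H_2(W)\to H_2(M)$ is onto, because the meridian has infinite order in $H_1(W)$. Hopf's sequence
\[
\pi_2(W)\to H_2(W)\to H_2(G)\to0
\]
is exact, and $H_2(X_K)$ maps onto $H_2(G)$. So $H_2(W)$ is generated by spherical classes and classes from $X_K$. The latter vanish in $M$, since $X_K\subset S^4$. This proves the claim.

Thus every class of $H_2(M)$ is represented by an embedded sphere in $W$, whose normal bundle is trivial because $W$ is spin. Surgery on such a sphere preserves $\pi_1(W)$ and the spin condition, so the claim remains true afterwards.

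Kervaire and Milnor \cite[\S5]{KM} kill $H_2(M)$ by finitely many surgeries on 2-spheres, where each sphere is only required to represent a specified homology class. We perform all these surgeries inside $W$. Then $M$ becomes a homotopy 5-sphere, which is diffeomorphic to $S^5$. Removing the two balls leaves $S^4\times I$.
\end{proof}

\subsection{Removal of minima and maxima}

We use the usual normal form for the height function on $Y$ \cite{Pe,BP}. Starting from $K$, trivial spheres $O_j=\partial B_j$ are born, where the 3-balls $B_j$ are disjoint from each other and from $K$. Then 1-handles $\eta_i$ are attached, giving a connected middle level $F$. Above $F$ there are only critical points of index $2$ and $3$.

A critical point of index $i$ adds an $(i+1)$-handle to the exterior. So $W$ is built from $X_F\times I$ with handles of index at least $3$, and $\pi_1(X_F)=\pi_1(W)$.

\begin{lem}\label{trade}
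$Y$ is isotopic rel boundary to a concordance in normal form whose critical points all have index $1$ or $2$.
\end{lem}

\begin{proof}
For each $j$, push off $F$ a path that runs in $F$ from a point of $O_j$ to $p$. Call the result $\gamma_j$. Choose a second arc with the same ends whose interior misses $K$, all the balls and all the $\eta_i$.

The two arcs differ by an element of $\pi_1(X_F)=\pi_1(X_K)$. This element is represented by a loop in $X_K$ that misses the balls and the $\eta_i$. Adding this loop to the second arc, we get an arc $\gamma_j'$ that is homotopic to $\gamma_j$ in $X_F$ and still misses the balls and the $\eta_i$.

A handle $\zeta_j$ with core $\gamma'_j$ is a trivial handle on $F$. So an isotopy of $Y$ inserts $\zeta_j$ just below the middle level, together with a cancelling 2-handle just above it. Since $\zeta_j$ misses the $\eta_i$, it can be attached before them. Now $B_j\cup\zeta_j$ is a 3-ball meeting $K$ in a disk, and these balls are disjoint. Hence $\zeta_j$ cancels the birth of $O_j$.

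This removes all minima and creates no maxima. The same argument upside down removes the maxima.
\end{proof}

\subsection{The middle level}

Now $F$ is a Heegaard surface of $Y=K\times I$. Write $Y=C_-\cup_FC_+$, with $K\times0\subset C_-$. Let $j_0\colon Y\to S^4$ embed $Y$ as a thin collar of $K$ in the direction of the Seifert framing, with $K\times 0$ mapped to $K$. Let $j_1\colon Y\to S^4$ embed it in the same way as a collar of $K'$, with $K\times1$ mapped by $h$.

\begin{lem}\label{middle}
The inclusion of $F$ in the middle 4-sphere is isotopic to $j_0|_F$ and to $j_1|_F$.
\end{lem}

\begin{proof}
The compression body $C_-$ is a collar of $K$ with 1-handles attached. The lower half of the concordance gives an embedding $j\colon C_-\to S^4$ that equals $j_0$ on this collar and sends the handles to the $\eta_i$. The restriction $j|_F$ is isotopic to the inclusion of the middle level.

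Let $\ell_i$ be a loop in $F$ that runs once over the $i$-th handle and over no other. Since $\pi_1(Y)=\pi_1(K)$, the push-off of $\ell_i$ into $W$ is the element $j_0(\ell_i)$ of $G$. In particular it commutes with the meridian. The element $j(\ell_i)$ differs from this push-off only by meridians inserted at the two ends of $\eta_i$. After turning one end of $\eta_i$ around $K$, we therefore have $j(\ell_i)=j_0(\ell_i)$.

So the cores of corresponding handles of $j$ and $j_0$ are homotopic in the complement of the collar. As in Lemma \ref{handle}, we can isotope $j$ so that each handle agrees with that of $j_0$, possibly after the twist $\tau$.

A twist of the $i$-th handle changes the value of the Rokhlin form on $\ell_i$. But $j|_F$ and $j_0|_F$ induce the same Rokhlin form: both come from the unique spin structure on $Y$ that extends the one on $K$. Hence no twist occurs, and $j$ is isotopic to $j_0|_{C_-}$. The argument for $C_+$ and $j_1$ is the same.
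\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Inserting a trivial cancelling pair of index $1$ and $2$ stabilizes the Heegaard splitting. By the Reidemeister--Singer theorem, we may therefore assume that $F$ is isotopic in $Y$ to the standard $n$-fold stabilization $F_0$ of $K\times\frac12$.

By Lemma \ref{middle}, the embeddings $j_0|_{F_0}$ and $j_1|_{F_0}$ are isotopic. The first is the standard parametrization of $K\#nT$. The second is its composite with $h\#\id$. So $h\#\id$ extends.

All identifications of knot groups in this argument are induced by inclusions into $W$, and the base point moves only along $Y\times S^1$. Hence the extension induces $\alpha$ up to conjugation by a peripheral element.
\end{proof}

\begin{proof}[Proof of Corollary \ref{top}]
The map $h$ preserves the Rokhlin forms. Let $\alpha$ be induced by the homeomorphism. Then $Z_h$ is homeomorphic over $BG$ to the double of $X_{K'}$, so it is null-bordant as a topological spin manifold over $BG$.

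Smooth and topological spin bordism have the same coefficient groups in degrees at most $3$. By the Atiyah--Hirzebruch spectral sequence, their reduced groups agree in degree $4$. So $\theta(h,\alpha)=0$.
\end{proof}

\section{Surfaces with prescribed extendable group}

In this section we prove Theorem \ref{real}. We first build a surface on which all of $H$ extends, and then knot it away from $\Sigma_{g,1}$ to remove all other symmetries.

Put $\Sigma'=\Sigma_{g,1}$ and $K_0=\Sigma'\cup S_0$. Here $S_0$ has one boundary component and genus $1$ or $2$, chosen so that $N$ and the genus of $K_0$ have the same parity. Take $p\in S_0$, and put
\[
\pi=\pi_1(K_0,p),\qquad \Lambda=\pi\rtimes\M_{g,1}.
\]
Fix $w\in\pi$ represented by a filling loop. The stabilizer of a filling loop in the mapping class group of $K_0$ is finite, and $\M_{g,1}$ is a torsion-free subgroup of that group. So for $f\in\M_{g,1}$, the equation $f(w)=w^{\pm1}$ implies $f=1$.

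\subsection{The knot group}

\begin{lem}\label{group}
There are a finitely presented torsion-free group $G$, an element $\mu\in G$, and a subgroup $C$ with $\Lambda\subset C\subset[G,G]$, satisfying the following.
\begin{enumerate}
\item $G$ has the integral homology of a circle and is normally generated by $\mu$. The element $\mu$ commutes with $C$.
\item For each recursively enumerable $H\subset\M_{g,1}$ there is $y\in C$ commuting with $H$ such that, for $f\in\M_{g,1}$,
\[
[\,y,\;f(w)\,y\,f(w)^{-1}]=1\iff f\in H.
\]
\end{enumerate}
\end{lem}

\begin{proof}
List the recursively enumerable subgroups effectively as $H_1,H_2,\dots$, with repetitions allowed. Consider the graph with vertex set $\bigsqcup_i\Lambda/H_i$ and edges $\{\lambda H_i,\lambda wH_i\}$, for $\lambda\in\Lambda$. Let $C$ be the semidirect product of its right-angled Artin group with $\Lambda$, and let $y_i$ be the generator given by the vertex $H_i$.

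For $1\ne v\in\pi$, the elements $y_i$ and $vy_iv^{-1}$ commute exactly when $v\in H_iw^{\pm1}H_i$. This means that $v=f'(w)^{\pm1}$ for some $f'\in H_i$. By the choice of $w$, we get (2).

The group $C$ is torsion-free. It is obtained from $\Lambda$ by adding the generators $y_i$ and the relations $[y_i,H_i]=1$ and $[y_i,wy_iw^{-1}]=1$. So it is recursively presented. There is a finitely presented torsion-free group $U$ that contains every recursively presented torsion-free group \cite{Ch}. In particular $C\subset U$.

We embed $U$ in an acyclic group by the method of \cite{BDM}. Form the HNN extension of $U\times U$ with two stable letters, conjugating $(u,1)$ to $(1,u)$ and to $(u,u)$. It is finitely presented and torsion-free, so it embeds in $U$. Restriction to $U\times1$ gives an injective endomorphism of $U$. Its direct limit is a mitotic group, and so is acyclic \cite{BDH}. The ascending HNN extension of this endomorphism therefore has the homology of a circle. Amalgamate its stable letter with a generator of Higman's group, which is torsion-free and acyclic \cite{DV}. We obtain a finitely presented torsion-free acyclic group $A\supset C$.

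Finally let $G=(A\times A)\rtimes\langle\mu\rangle$, where $\mu$ has infinite order and exchanges the factors. Embed $C$ diagonally. Then $G$ has the homology of a circle, and $G/\langle\!\langle\mu\rangle\!\rangle=A/[A,A]=1$.
\end{proof}

\subsection{A surface on which $H$ extends}

\begin{lem}\label{exist}
For each quadratic form $q$ on $H_1(\Sigma';\Z_2)$ there is a surface $K_1=K_0\#\Sigma_m$ in $S^4$, with the sum taken in $S_0$, having the following properties. Its group is $G$ and its meridian is $\mu$. The map $\rho_{K_1}$ is the pinch map to $\pi\subset G$. The form $q_{K_1}$ restricts to $q$ on $\Sigma'$.
\end{lem}

\begin{proof}
Put
\[
B=BG\cup_{K_0\times S^1}(K_0\times D^2),\qquad B_0=S^1\cup_{K_0\times S^1}(K_0\times D^2),
\]
where the attaching maps come from $\pi\times\langle\mu\rangle\subset G$ and from the projection. Abelianization gives a map $B\to B_0$. It is a homology equivalence of simply connected spaces, hence a homotopy equivalence.

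Extend $q$ to a form $q_0$ of Arf invariant $0$ on $K_0$. Embed $K_0$ trivially in $S^4$ with Rokhlin form $q_0$. The Pontryagin--Thom construction gives a map $S^4\to B_0$. Lift it up to homotopy to $B$, and make the lift transverse to $K_0\times0$.

We get a possibly disconnected surface $F\subset S^4$, a map $\varphi\colon F\to K_0$, and a map $\psi\colon X_F\to BG$ extending $\varphi\times\id$ on the boundary. The pair $(F,\varphi)$ is spin bordant to $(K_0,\id)$. We may assume that $\varphi$ sends a disk in each component to $p$.

Two operations preserve this situation, because $\varphi$ and $\psi$ extend over their traces. We may add a split trivial sphere whose meridian maps to any prescribed conjugate of $\mu$. We may also attach a 1-handle with feet in $\varphi^{-1}(p)$ whose core maps to a null-homotopic loop. Use the first operation to make $\psi_*$ onto, and then the second to make $F$ connected.

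We now kill the kernel of $\psi_*$, as in \cite{Si}. It is normally generated by finitely many elements $r_j$, and $G_F$ is generated by finitely many conjugates $u_i\mu_Fu_i^{-1}$. Attach handles with cores $u_i^{-1}r_ju_i$. By Lemma \ref{handle}(2), the kernel $L$ of the new map $G_F\to G$ is central. In the exact sequence
\[
H_2(G)\to L\to H_1(G_F)\to H_1(G),
\]
the first group vanishes and the last map is an isomorphism. So $L=1$.

The map $\varphi$ has degree one, so it is homotopic to a pinch map \cite{Ed}. This gives the decomposition $F=K_0\#\Sigma_m$ and the formula for $\rho_F$. For a simple closed curve $c\subset\Sigma'$, the spin bordism class of the 1-manifold $\varphi^{-1}(c)$ depends only on the spin bordism class of $(F,\varphi)$. Hence $q_F(c)=q_0(c)$.
\end{proof}

\begin{lem}\label{lower}
There is $N_0(g)$ with the following property. Let $N\ge N_0(g)$, let $H$ satisfy Theorem \ref{real}(2), and let $y$ be as in Lemma \ref{group}. Then there is a surface $K_2=K_0\#\Sigma_r=\Sigma'\cup S$ of genus $N$, with $r\ge2$, group $G$ and meridian $\mu$, such that the following hold.
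\begin{enumerate}
\item The map $\rho_2=\rho_{K_2}$ is the inclusion on loops from $K_0$. For standard generators $m_j,l_j$ of the summand $\Sigma_r$, it sends $l_1$ to $y$ and all the others to $1$.
\item Each element of $H$ extends to a diffeomorphism of $S^4$ that is the identity on $S\times D^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ preserve $q$, and take $K_1$ from Lemma \ref{exist}. The stabilizer $\Gamma$ of $q$ has finite index in $\M_{g,1}$, so it is finitely generated.

Each $f\in\Gamma$, extended by the identity, preserves $q_{K_1}$. Conjugation by $f\in\Lambda\subset G$ is compatible with it. Since $G$ has the homology of a circle,
\[
\widetilde\Omega_4^{\spin}(BG)=\Omega_3^{\spin}=0.
\]
Apply Theorem \ref{stable} to the generators of $\Gamma$. We get one number $n$ such that every $f\in\Gamma$ extends to a diffeomorphism $\Phi_f$ of $(S^4,K_1\#nT)$, equal to $f\times\id$ on the tubular neighborhood.

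For a generator $f$, the peripheral element in Theorem \ref{stable} must centralize $\pi$. As $\pi$ has trivial center, this element is a power of $\mu$. So every $\Phi_f$ acts on $C$ as conjugation by $f$.

Up to this point nothing depends on $H$ except through $q$. There are finitely many choices of $q$ and $S_0$. Let $N_0(g)$ exceed the genus of all the surfaces $K_1\#nT$ by at least $2$.

Add further trivial handles to reach genus $N-1$. Then attach a handle $\eta$ near $p$ whose core represents $y$, and call the result $K_2$. Since $y$ commutes with $\mu$, the group is unchanged. Taking for $m_1$ the belt circle of $\eta$, we have (1).

Let $f\in H$. Then $\Phi_f$ fixes $y$. By Lemma \ref{handle} we may assume that $\Phi_f\eta=\eta$ or $\eta^\tau$. Thus $\Phi_f$ restricts on $K_2$ to $f$ or to $ft_{m_1}$. The second is impossible: $f$ preserves $q_{K_2}$, while $t_{m_1}$ does not, because $q_{K_2}(m_1)=0$. Straightening $\Phi_f$ on the tubular neighborhood gives (2).
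\end{proof}

\subsection{Two rounds of rim surgery}

All further changes take place in the interior of $S\times D^2$. By Lemma \ref{lower}(2), the elements of $H$ therefore remain extendable. The plan of this subsection follows Niu \cite{N2}: two rounds of rim surgery make $\rho$ injective, and a Bass--Serre tree then detects curves.

Rim surgery \cite{FS} along a curve $d$ ties the surface into $d\times(\text{trefoil arc})$ inside $d\times B^3$. Let $J$ be the trefoil group and $\lambda\in J$ its longitude. By van Kampen's theorem, the new knot group is the pushout of the old group and $\langle d\rangle\times J$ over $\langle d\rangle\times\langle\mu\rangle$. The new push-off of a loop acquires a factor $\lambda^{\pm1}$ at each crossing with $d$ (see \cite{Li,N2}). Killing $[J,J]$ recovers the old group and the old push-off.

Let $K_3$ be obtained from $K_2$ by rim surgery along $m_1,\dots,m_r$. Its group $G_3$ is the amalgam of $G$ and $r$ copies of $J$ over $\langle\mu\rangle$. In $G_3$, the subgroup $C$ and the longitudes $\lambda_j$ generate their free product. With suitable base paths,
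\[
\rho_3(m_j)=1,\qquad \rho_3(l_1)=\lambda_1y,\qquad \rho_3(l_j)=\lambda_j\quad(j>1).
\]
Hence $\ker\rho_3$ is the normal closure of $m_1,\dots,m_r$.

\begin{lem}\label{curve}
There is an essential curve $c\subset S$, not parallel to $\partial S$, that separates $K_3$ into subsurfaces $Q_1,Q_2$ on whose fundamental groups $\rho_3$ is injective.
\end{lem}

\begin{proof}
By the choice of $S_0$, the number $r=2k$ is even. We may regard the summand $\Sigma_r$ as attached inside a collar of $e=\partial\Sigma'$ in $S_0$.

Let $P$ be a surface of genus $k$ with two boundary components $e$ and $c$. Choose $2k$ disjoint arcs with ends on $c$ that cut $P$ into an annulus. The collar with its summand can be identified with the double $P_1\cup_cP_2$ of $P$, so that the $m_j$ are the doubles of these arcs. Put $Q_1=\Sigma'\cup P_1$ and $Q_2=P_2\cup S_0$.

Folding the double gives a map $K_3\to K_0\cup_eP$. On fundamental groups it is the quotient by the $m_j$, so its kernel is $\ker\rho_3$. The group $\pi_1(K_0\cup_eP)$ is the amalgam of $\pi_1(\Sigma')$, $\pi_1(S_0)$ and $\pi_1(P)$ over $\langle e\rangle$. Both $\pi_1(Q_1)$ and $\pi_1(Q_2)$ inject into it.
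\end{proof}

Let $K_4$ be obtained from $K_3$ by rim surgery along $c$. Its group is
\[
G_4=G_3*_ER,\qquad E=\langle\rho_3(c),\mu\rangle\cong\Z^2,\qquad R=\langle c\rangle\times J.
\]
This group is torsion-free. With suitable base paths, $\rho_4=\rho_3$ on $\pi_1(Q_2)$ and $\rho_4=\lambda\rho_3\lambda^{-1}$ on $\pi_1(Q_1)$.

\begin{lem}\label{conj}
Let $u,v\in\pi_1(K_4)$, and suppose that $u$ cannot be homotoped off $c$. If $\rho_4(u)\mu$ and $\rho_4(v)\mu$ are conjugate in $G_4$, then $u$ and $v$ are conjugate.
\end{lem}

\begin{proof}
In the Bass--Serre tree of $G_4$, let $\sigma$ be the path with vertices $G_3,R,\lambda G_3$ and edges $E,\lambda E$. The tree of the splitting of $\pi_1(K_4)$ along $c$ maps equivariantly to this tree, each edge going to a translate of $\sigma$.

The image of $\rho_3$ lies in the commutator subgroup, so it meets $E$ in $\langle\rho_3(c)\rangle$. Together with Lemma \ref{curve}, this shows that the map of trees is locally injective. Hence it is an embedding, and $\rho_4$ is injective. The element $\mu$ fixes the image subtree pointwise.

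Let $x$ conjugate $\rho_4(u)\mu$ to $\rho_4(v)\mu$. These elements are hyperbolic, their axes lie in the subtree, and $x$ carries one axis to the other. After replacing $u$ and $v$ by conjugates, we may therefore assume that $x\sigma=\sigma$.

If $x$ reversed $\sigma$, we would have $x\in\lambda E$ and $x\lambda\in E$. Since $\lambda$ commutes with $E$, this gives $\lambda^2\in E$, which is false. So $x\in E$. Since $\mu$ commutes with the image of $\rho_4$, and $\rho_4$ is injective, a power of $c$ conjugates $u$ to $v$.
\end{proof}

\subsection{Proof of Theorem \ref{real}}

Assume (2). Choose a finite set $\mathcal U$ of oriented loops in $S$, each filling $S$, whose classes span $H_1(S;\mathbb Q)$. None of them can be homotoped off $c$.

A mapping class that preserves the free homotopy class of each $u\in\mathcal U$ preserves $S$ and has finite order on its interior. It acts trivially on $H_1(S)$, so it is trivial on the interior of $S$. Hence it belongs to $\M_{g,1}$.

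Choose disjoint embedded loops $\gamma_1,\dots,\gamma_s$ in the interior of $S\times D^2$, missing $K_4$, that represent the following nontrivial elements of $G_4$:
\begin{itemize}
\item[(a)] the elements $\rho_4(u)\mu$, for $u\in\mathcal U$;
\item[(b)] in each of the $r+1$ copies of $J$, an element that normally generates $[J,J]$.
\end{itemize}

Let $p_1,\dots,p_s$ be distinct odd primes. The 2-twist spin of the $(2,p_i)$ torus knot has group $V_i=\Z_{p_i}\rtimes\Z$, where the meridian generates $\Z$ \cite{Ze}. Replace a neighborhood $S^1\times B^3$ of $\gamma_i$ by the exterior of this 2-knot, with the meridian going to $\gamma_i$.

If we ignore the surface, the $\gamma_i$ are unknotted circles in disjoint balls, and the exterior of each is $S^2\times D^2$. So we can glue in such a way that the ambient manifold is again $S^4$. Let $K$ be the resulting surface. We have $H\subset\E(S^4,K)$. The group $G_K$ is obtained from $G_4$ by amalgamating each $V_i$ along $\langle\gamma_i\rangle$, and $\rho_K=\rho_4$.

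Now let $f\in\E^{\rm top}(S^4,K)$, and let $\alpha$ be a compatible automorphism of $G_K$. Since $G_4$ is torsion-free, it is the quotient of $G_K$ by the subgroup generated by all elements of finite order. So $\alpha$ induces an automorphism $\alpha_4$ of $G_4$.

Every subgroup of order $p_i$ in $G_K$ is conjugate to $\Z_{p_i}$. This subgroup fixes exactly one vertex of the Bass--Serre tree of $G_K$, so its normalizer is $V_i$. Therefore $\alpha$ sends $V_i$ to a conjugate, and $\alpha_4(\gamma_i)$ is conjugate to $\gamma_i^{\pm1}$.

For the loops (a), abelianization shows that the sign is $+$. So $\rho_4(f(u))\mu$ is conjugate to $\rho_4(u)\mu$ for every $u\in\mathcal U$. By Lemma \ref{conj} and the choice of $\mathcal U$, we get $f\in\M_{g,1}$. We now represent $f$ by a map that is the identity on $S$, and choose $\alpha$ accordingly.

The automorphism $\alpha_4$ preserves the normal closure of the loops (b), and the quotient by this normal closure is $G$. So it induces an automorphism $\alpha_2$ of $G$ with $\alpha_2\rho_2=\rho_2f_*$. Since $l_1\subset S$, we have $\alpha_2(y)=y$ and $\alpha_2(w)=f(w)$. Applying $\alpha_2$ to the relation $[y,wyw^{-1}]=1$ gives
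\[
[\,y,\;f(w)\,y\,f(w)^{-1}]=1 .
\]
By Lemma \ref{group}(2), $f\in H$. Thus $\E(S^4,K)=\E^{\rm top}(S^4,K)=H$.

Conversely, assume (1). Then $H$ preserves the restriction of $q_K$ to $\Sigma'$. Fix a smooth triangulation of $X_K$. PL homeomorphisms of compact smooth 4-manifolds can be smoothed, and homotopic diffeomorphisms of $K\times S^1$ are isotopic by Waldhausen's theorem. Hence $f$ extends if and only if some PL homeomorphism of $X_K$ restricts on the boundary to a map homotopic to $f\times\id$.

We can enumerate all simplicial isomorphisms between subdivisions of $X_K$ and compute their actions on $\pi_1(K\times S^1)$. So $H$ is recursively enumerable. \qed

\begin{proof}[Proof of Corollary \ref{undec}]
Take two disjoint one-holed tori in $\Sigma_{2,1}$. The squares of the twists about their standard curves generate a product $F_2\times F_2$ of free groups, and they preserve every quadratic form. This product contains a finitely generated subgroup with undecidable membership problem \cite{Mi}. It also contains $[F_2,F_2]$, which is recursively enumerable and not finitely generated. Apply Theorem \ref{real} to these two subgroups.
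\end{proof}

\end{document}
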